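\documentclass[british,aps,pra,reprint,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Completing the Bidirectional Bohmian Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klaers, Sharoglazova, and Puplauskis have shown that the evanescent speed
inferred from their coupled-waveguide experiment can be the speed of
actual particles. Their bidirectional trajectory model is restricted to
stationary scattering from a flat, uncoupled potential step. Here we
extend it to a law of motion for any number of particles, with internal
states and time-dependent potentials. Each particle moves with the Bohmian
velocity plus or minus the osmotic velocity, and changes sign at a rate
set by the Laplacian of the density. We prove that the trajectories exist
for all times and preserve the Born distribution. We also solve the
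waveguide measurement for a totally reflecting barrier of arbitrary shape.
In the evanescent regime, its weak-coupling reading is exactly the mean
speed that the law assigns to the particles in the coupled region, and the
correction at finite coupling is obtained in closed form. Conversely,
every trajectory model with this property has the same local mean speed.
For a finite barrier, the actual traversal time tends to the
B\"uttiker--Landauer time in the semiclassical limit.
\end{abstract}
\maketitle

\section{Purpose and scope}

This article concerns the particle motion that can be associated with the
experiment of Sharoglazova et al.~\citep{sh25,kl23}, in which a speed is
inferred from the transfer of population between two waveguides. Inside a
potential step this speed is finite, whereas the standard Bohmian velocity
vanishes. Critics have replied that the inferred quantity describes the
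decay of the wave function and need not describe
motion~\citep{Di25,Dr25,Ye25,Beck26}. Klaers, Sharoglazova, and Puplauskis
answered with a bidirectional model whose particles do move at the
inferred speed~\citep{KSP}. As they emphasise, it is an example rather
than a theory. It treats one particle in a stationary state of a flat
step, omits the waveguide coupling, and uses separate rules on either side
of the step and at its edge. A subsequent two-stream model is likewise
confined to a purely exponential tail~\citep{Kl26}.

Two questions therefore remain. The first is whether this evanescent
motion follows from a general law that preserves the Born distribution.
The second is whether such a law still agrees with the waveguide
measurement when the barrier is not flat. The second question is the more
demanding test, because a flat, weakly coupled step contains only one
velocity scale, while a general barrier yields a whole function to be
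matched. We answer both in the affirmative, and show that the agreement
determines the local mean speed uniquely.

Section~\ref{sec:background} introduces the relevant velocity fields and
their earlier uses. Section~\ref{sec:clock} derives the waveguide speed
for an arbitrary barrier profile. Section~\ref{sec:law} defines the law
and proves that it is well defined and equivariant, and
Sec.~\ref{sec:agreement} compares it with the waveguide speed.
Section~\ref{sec:objections} takes up possible objections concerning
uniqueness, the choice of average, wave packets, dwell and tunnelling
times, and empirical equivalence.

\section{From density gradients to particle motion}
\label{sec:background}

Consider $N$ particles with masses $m_k$, configuration
$q=(\mathbf{x}_1,\dots,\mathbf{x}_N)$, and a wave function $\Psi(q,t)$
that may have several components. The density $\rho=\Psi^\dagger\Psi$ and
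the currents $\mathbf{j}_k=(\hbar/m_k)\,\mathrm{Im}\,\Psi^\dagger\nabla_k\Psi$
obey
\begin{equation}
\partial_t\rho+\sum_k\nabla_k\cdot\mathbf{j}_k=0.
\label{eq:continuity}
\end{equation}
In a magnetic field, $\nabla_k\Psi$ denotes the covariant derivative. The
standard Bohmian velocity and the osmotic velocity are
\begin{equation}
\mathbf{v}_{S,k}=\frac{\mathbf{j}_k}{\rho},\qquad
\mathbf{u}_k=D_k\frac{\nabla_k\rho}{\rho},\qquad D_k=\frac{\hbar}{2m_k},
\end{equation}
so that
\begin{equation}
\mathbf{u}_k+i\mathbf{v}_{S,k}
=\frac{\hbar}{m_k}\frac{\Psi^\dagger\nabla_k\Psi}{\rho}.
\label{eq:complex}
\end{equation}
For the wave $e^{-\kappa x}$ one has $v_S=0$ and $|u|=\hbar\kappa/m$,
which is the speed found in the experiment. This link between the inferred
speed and the density gradient is known~\citep{kl23,Ye25}, and Waegell has
explored it in a generalised Madelung fluid~\citep{Wae25}.

The combinations $\mathbf{v}_S\pm\mathbf{u}$ are also familiar. They are
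the forward and backward drifts of Nelson's stochastic
mechanics~\citep{Ne66}, whose paths are nowhere differentiable and hence
have no speed. Velocities of this form with a random coefficient appear in
the statistical models of Budiyono and Rohrlich~\citep{Bu11,BR17}. Holland
studied the deterministic trajectories of both fields and likened them to
two fluids that convert into one another, without introducing a random
mechanism~\citep{Ho21}. He also noted that these flows do not transport
the Born distribution. Indeed, for one particle,
\begin{equation}
\partial_t\rho+\nabla\cdot[\rho(\mathbf{v}_S\pm\mathbf{u})]
=\pm D\nabla^2\rho.
\label{eq:defect}
\end{equation}

The two source terms are opposite, so they can be supplied by jumps
between the flows. We shall use Bell's minimal jump
rates~\citep{Be86,DGTZ05} for this purpose, as is done with other velocity
fields in the zig-zag models of Colin and Wiseman~\citep{CW11} and
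Struyve~\citep{St12}. To our knowledge, neither the resulting process nor
its exact relation to the waveguide measurement has been given before.

\section{Particle speed for an arbitrary barrier profile}
\label{sec:clock}

We use the coupled-mode description of Ref.~\citep{KSP}, but allow a
piecewise continuous potential $V(x)$ common to both guides and an
arbitrary position $x_0$ at which the auxiliary guide begins. With
$H=-(\hbar^2/2m)\partial_x^2+V(x)$, the main and auxiliary amplitudes
satisfy
\begin{align}
E\psi_m&=H\psi_m+\hbar J(\psi_a-\psi_m),\label{eq:main}\\
E\psi_a&=H\psi_a+\hbar J(\psi_m-\psi_a)\label{eq:aux}
\end{align}
for $x>x_0$, with $\psi_a(x_0)=0$ and $\psi_m(x_0)\neq0$. The density is
$\rho=|\psi_m|^2+|\psi_a|^2$, and we write $\Delta(x)=E+\hbar J-V(x)$.
The waveguide speed $v_J$ is defined by the initial growth
$|\psi_a|^2/\rho\simeq J^2(x-x_0)^2/v_J^2$, that is,
\begin{equation}
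v_J=J\,|\psi_m(x_0)/\psi_a'(x_0)|.
\label{eq:vJ}
\end{equation}
For a flat step with $x_0=0$, it is known that~\citep{kl23,KSP}
\begin{equation}
(\psi_m,\psi_a)\propto e^{ik_2x}(\cos k_1x,\,-i\sin k_1x)
\label{eq:flat}
\end{equation}
with $k_1k_2=mJ/\hbar$, so that $v_J=\hbar|k_2|/m$. The wavenumber $k_2$
is real for $\Delta\ge\hbar J$ and imaginary for $\Delta\le-\hbar J$, and
$v_J\to\sqrt{2|\Delta|/m}$ as $J\to0$.

Now let the barrier be totally reflecting, in the sense that $V-E-2\hbar J$
exceeds a positive constant at large $x$. The functions
$f_\pm=\psi_m\pm\psi_a$ are the decaying solutions of
\begin{equation}
Hf_+=Ef_+,\qquad Hf_-=(E+2\hbar J)f_-.
\label{eq:fpm}
\end{equation}
Each is unique up to a factor and they coincide at $x_0$, so both can be
taken real. We use a Wronskian identity of the kind familiar from the
theory of collision times~\citep{Sm60},
\begin{equation}
(f_+'f_--f_+f_-')'=\frac{2J}{D}f_+f_-.
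\end{equation}
The Wronskian vanishes at infinity and equals $2\psi_m\psi_a'$ at $x_0$.
Integration therefore gives
\begin{equation}
\psi_m(x_0)\psi_a'(x_0)=-\frac{J}{D}\int_{x_0}^\infty(\psi_m^2-\psi_a^2)\,dx.
\end{equation}
Let $R(x_0)=\int_{x_0}^\infty\rho\,dx$ be the population of the coupled
region, and let $P_a$ be the fraction of it in the auxiliary guide.
Equation~\eqref{eq:vJ} becomes
\begin{equation}
\frac{1}{v_J}=|1-2P_a|\,\frac{R(x_0)}{D\rho(x_0)}.
\label{eq:exactclock}
\end{equation}
This holds for every profile and every coupling strength.

The fraction $P_a$ is of second order in $J$. To see this, note that $f_+$
is proportional to the uncoupled decaying solution $\psi$, and that
$(H-E-2\hbar J)\psi_a=-\hbar Jf_+$. Regard $H$ as an operator on $x>x_0$
with a Dirichlet condition at $x_0$. The energy $E$ lies below its
essential spectrum and is not an eigenvalue, because $\psi(x_0)\neq0$. The
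resolvent is thus bounded near $E$, and $\|\psi_a\|/\|f_+\|=\mathcal{O}(J)$.
If $\Delta(x)\le-\Delta_0<0$ on the whole region, multiplying
Eq.~\eqref{eq:aux} by $\psi_a$ and integrating gives
$\Delta_0\|\psi_a\|\le\hbar J\|\psi_m\|$, and hence the explicit bound
\begin{equation}
P_a\le(\hbar J/\Delta_0)^2.
\label{eq:Pa}
\end{equation}
In all cases, the weak-coupling reading is
\begin{equation}
v(x_0)=\lim_{J\to0}v_J=\frac{\hbar}{2m}\,
\frac{\rho(x_0)}{\int_{x_0}^\infty\rho\,dx},
\label{eq:clock}
\end{equation}
where $\rho=\psi^2$ is now the uncoupled density.

For $\rho\propto e^{-2\kappa x}$, Eq.~\eqref{eq:clock} returns
$\hbar\kappa/m$. In general it differs both from $\sqrt{2|\Delta(x_0)|/m}$
and from $|u(x_0)|$. As an example, take a ramp of slope $V'>0$ with the
auxiliary guide starting at the classical turning point. Then
$\psi=\mathrm{Ai}[(x-x_0)/\ell]$ with $\ell=(\hbar^2/2mV')^{1/3}$. Since
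$\int_0^\infty\mathrm{Ai}^2=\mathrm{Ai}'(0)^2$,
\begin{equation}
v(x_0)=\frac{\hbar}{2m\ell}\frac{\mathrm{Ai}(0)^2}{\mathrm{Ai}'(0)^2}
\approx0.94\,\frac{\hbar}{m\ell},
\end{equation}
although the local energy--speed relation would give zero. This prediction
could be tested with a graded step.

\section{A general bidirectional Bohmian model}
\label{sec:law}

Each particle has a position $\mathbf{X}_k$ and a label $\sigma_k=\pm1$.
The positions follow the guiding equation
\begin{equation}
\dot{\mathbf{X}}_k=\mathbf{b}_k^\sigma
=\mathbf{v}_{S,k}-\sigma_k\mathbf{u}_k,
\label{eq:law}
\end{equation}
and the label $\sigma_k$ changes sign at the rate
\begin{equation}
\lambda_k^\sigma=\frac{D_k}{\rho}\,[\sigma_k\nabla_k^2\rho]_+,
\label{eq:rate}
\end{equation}
where $[y]_+=\max(y,0)$. All fields are evaluated at the actual
configuration $Q(t)$. There are no free parameters and no boundary rules.
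The law is gauge invariant and Galilean covariant, and particles in a
product state move independently.

We make two regularity assumptions on the normalised wave function:
\begin{itemize}
\item[(i)] $\rho$, $\nabla\rho$, and the currents are locally Lipschitz in
$(q,t)$;
\item[(ii)] the $L^2$ norms of $\nabla\Psi$ and $\partial_t\Psi$ are
bounded on finite time intervals.
\end{itemize}
Nodes and potential steps are allowed. On the null set where the second
derivatives of $\rho$ do not exist, we set the rates to zero. The result
is the following. \emph{If $Q(0)$ has the Born distribution and the labels
are initially independent fair signs, then with probability one the motion
exists for all times, never reaches a node, and has finitely many sign
changes in any finite time. At every time, $(Q,\sigma)$ has the density
$\mu=2^{-N}\rho$.}

The proof has three steps. It adapts the method developed for Bohmian
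mechanics and for Bell's jump process in Refs.~\citep{BDGPZ95,TT05,GT05}.
On the open set $G=\{(q,t):\rho>0\}$, the velocities are locally Lipschitz
and the rates are locally bounded. The process is therefore uniquely
defined up to the time $\zeta$ at which it has left every compact subset
of $G$, and sign changes cannot accumulate before $\zeta$.

First, $\mu$ satisfies the balance equation of the process. Let
$\sigma^k$ denote $\sigma$ with its $k$th entry reversed. Since
$[-y]_+-[y]_+=-y$, Eq.~\eqref{eq:continuity} gives
\begin{equation}
\begin{aligned}
\partial_t\mu+\nabla\cdot(\mu\mathbf{b}^\sigma)
&=-\sum_k\sigma_kD_k\nabla_k^2\mu\\
&=\sum_k\big(\lambda_k^{\sigma^k}-\lambda_k^\sigma\big)\mu.
\end{aligned}
\label{eq:balance}
\end{equation}
This is not yet sufficient, because the velocities and rates can diverge
at nodes, where probability might be lost.

Second, the density of the surviving trajectories is at most $\mu$. Fix
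$\sigma$ and $(q,t)\in G$, let $\gamma(s)$ be the integral curve of
$\mathbf{b}^\sigma$ with $\gamma(t)=q$, and let $I\subset[0,t]$ be the
interval on which it exists in $G$. Define
\begin{align}
A(s)&=\exp\Big[-\int_s^t\Big(\nabla\cdot\mathbf{b}^\sigma
+\sum_k\lambda_k^\sigma\Big)dr\Big],\\
(Kp)^\sigma(q,t)&=\int_IA(r)\sum_k\lambda_k^{\sigma^k}p^{\sigma^k}\,dr,
\end{align}
with the fields evaluated at $(\gamma(r),r)$. The factor $A$ is the
inverse Jacobian of the flow times the probability of no sign change.
Because the flow is locally bi-Lipschitz, this statement and the following
identities hold almost everywhere.

Let $p_n$ be the density of trajectories with $\zeta>t$ and exactly $n$
sign changes. Then $p_0=A(0)\mu(\gamma(0),0)$ if $0\in I$, and $p_0=0$
otherwise. Conditioning on the last sign change gives $p_{n+1}=Kp_n$. On
the other hand, integrating Eq.~\eqref{eq:balance} along $\gamma$ yields,
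for $s\in I$,
\begin{equation}
\mu(q,t)=A(s)\mu(\gamma(s),s)
+\int_s^tA(r)\sum_k\lambda_k^{\sigma^k}\mu\,dr.
\end{equation}
If $0\in I$, we put $s=0$. Otherwise we discard the non-negative first
term and let $s$ decrease to the lower end of $I$. In both cases,
\begin{equation}
\mu\ge p_0+K\mu.
\label{eq:super}
\end{equation}
As $K$ preserves positivity, induction gives $p_0+\dots+p_n\le\mu$ for all
$n$. Thus $p=\sum_np_n\le\mu$.

Third, no trajectories are lost. Equation~\eqref{eq:complex} implies
$|\mathbf{b}_k^\sigma|\le\sqrt2\,(\hbar/m_k)|\nabla_k\Psi|/|\Psi|$, and
we have $|\nabla\rho|\le2|\Psi||\nabla\Psi|$ and
$|\partial_t\rho|\le2|\Psi||\partial_t\Psi|$. Using $p\le\mu$, we obtain
for any $T<\infty$
\begin{multline}
\Big\langle\int_0^{\min(T,\zeta)}\Big(|\dot Q|
+\Big|\frac{d}{dt}\ln\rho(Q,t)\Big|\Big)dt\Big\rangle\\
\le C\int_0^T\big(\|\nabla\Psi\|+\|\partial_t\Psi\|
+\|\nabla\Psi\|^2\big)dt,
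\end{multline}
where $C$ depends only on $\hbar$ and the masses. The right-hand side is
finite by (ii). With probability one, $Q$ therefore stays bounded and
$\rho(Q,t)$ stays bounded away from zero up to $\min(T,\zeta)$. The
trajectory remains in a compact subset of $G$, so $\zeta>T$. Hence $p$ has
total mass one, as does $\mu$, and $p\le\mu$ forces $p=\mu$. This
completes the proof.

The stationary one-dimensional scattering states used below are not
normalisable, but they are also covered. A totally reflected state has
nodes on the incident side, and its restriction to the right of a node is
normalisable and satisfies (i) and (ii). In the states with non-zero
current, $\rho$ is bounded above and away from zero, so the velocities,
their derivatives, and the rates are bounded. Then Eq.~\eqref{eq:super} is
an equality and $K^n\mu=\mathcal{O}[(Ct)^n/n!]$ for some constant $C$,
which again gives $p=\mu$.

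Since the labels are fair and independent of the positions, the mean
velocity at a given configuration is $\mathbf{v}_{S,k}$ and the mean
squared speed is $|\mathbf{v}_{S,k}|^2+|\mathbf{u}_k|^2$. For a scalar
wave function, Eq.~\eqref{eq:complex} then shows that the mean kinetic
energy of the trajectories equals the quantum value
$\sum_k\hbar^2\|\nabla_k\Psi\|^2/2m_k$.

\section{Agreement with the waveguide speed}
\label{sec:agreement}

We apply the law to $\Psi=(\psi_m,\psi_a)$, treating the guide index as an
internal state. Consider the evanescent regime, in which the barrier is
totally reflecting and $\Delta(x)\le-\hbar J$ for all $x>x_0$. By
Eq.~\eqref{eq:fpm}, $f_\pm f_\pm''\ge0$. The functions $f_\pm^2$ are
therefore convex, and since they decay they are decreasing and have no
zeros. The same holds for $\rho=(f_+^2+f_-^2)/2$. Moreover, $f_+f_->0$
gives $P_a<1/2$.

The current vanishes, so every particle at $x$ has the speed
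$|u|=-D\rho'/\rho$ and moves in the direction $\sigma$. The mean speed of
the particles in the coupled region is
\begin{equation}
\bar v=\frac{1}{R(x_0)}\int_{x_0}^\infty\rho\,|u|\,dx
=\frac{D\rho(x_0)}{R(x_0)}.
\label{eq:meanspeed}
\end{equation}
Comparison with Eq.~\eqref{eq:exactclock} gives the central identity
\begin{equation}
\bar v=(1-2P_a)\,v_J.
\label{eq:central}
\end{equation}
\emph{For an evanescent barrier of any shape, the weak-coupling waveguide
speed is exactly the mean speed of the particles in the coupled region.}
At finite coupling the two differ by the measurable factor $1-2P_a$, which
is controlled by Eq.~\eqref{eq:Pa}.

The trajectories are also explicit. Because $\rho''\ge0$,
Eq.~\eqref{eq:rate} lets right-movers reverse, but not left-movers. The
reversal probability per unit length is $\lambda/|u|=-\rho''/\rho'$. A
particle entering at $x_0$ thus turns exactly once, at a point $x^\star$
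with
\begin{equation}
\mathrm{Prob}(x^\star>x)=\rho'(x)/\rho'(x_0).
\label{eq:turning}
\end{equation}
For the flat, uncoupled step, the speed is $\hbar\kappa/m$ and $x^\star$
has the density $2\kappa e^{-2\kappa x^\star}$. These are the evanescent
rules postulated in Ref.~\citep{KSP}.

For the flat step, the comparison extends to all energies and couplings.
Equations~\eqref{eq:complex} and \eqref{eq:flat} give
$u+iv_S=i\hbar k_2/m$ at $x=0$, so that
\begin{equation}
\langle\dot X^2\rangle_{x=0}=\hbar^2|k_2|^2/m^2=v_J^2.
\end{equation}
For $|\Delta|\ge\hbar J$, either $u$ or $v_S$ vanishes there, and every
particle at the entrance has exactly the speed $v_J$. In the crossover
$|\Delta|<\hbar J$, it is the root-mean-square speed that equals $v_J$.

\section{Objections and replies}
\label{sec:objections}

We now consider five objections to this account. In the calculations that
follow, $\rho$ is the uncoupled density and the waveguide speed is the
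weak-coupling reading of Eq.~\eqref{eq:clock}.

\subsection{Objection 1: many laws reproduce the same density}

Equivariance alone leaves great freedom in the choice of a guiding
law~\citep{DG98}. Agreement with the waveguide speed removes much of it.

Take any stationary ensemble of absolutely continuous trajectories with
the density $\rho=\psi^2$ of a totally reflected state. We assume neither
a Markov property nor a binary label. Let $s(x)$ be the mean speed of the
particles at $x$. Suppose that the mean speed in $x>x_0$ equals $v(x_0)$
for every admissible entrance position in a half-line. By
Eq.~\eqref{eq:clock}, this means $\int_{x_0}^\infty\rho s\,dx=D\rho(x_0)$.
Differentiation gives, almost everywhere on that half-line,
\begin{equation}
s=-D\rho'/\rho.
\label{eq:forced}
\end{equation}
Since $s\ge0$, no ensemble can meet the requirement unless $\rho$ is
non-increasing. If it is non-increasing, Eq.~\eqref{eq:meanspeed} applies.
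\emph{The present law therefore agrees with the waveguide speed whenever
any trajectory model can, and all models that agree have the local mean
speed $|u|$.}

In particular, the pointwise extension $s=\sqrt{2(V-E)/m}$ of the rule in
Ref.~\citep{KSP} fails for every barrier that is not flat. The
Schr\"odinger equation reads $2Du'+u^2=2(V-E)/m$, so $s=|u|$ would force
$u$, and hence $V$, to be constant.

Two minimality conditions fix the paths themselves in a region with $V>E$.
By Eq.~\eqref{eq:forced}, $\langle\dot X^2\rangle_x\ge u^2$, with equality
only if all particles at $x$ have the speed $|u|$. The models of least
kinetic energy are thus those with $\dot X=\pm|u|$. Their net current is
constant by stationarity and integrable by Eq.~\eqref{eq:forced}, so it
vanishes, and the flux in each direction is $-D\rho'/2$. This flux tends
to zero at infinity, so each entering particle must reverse at least once.
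If it reverses only once per visit, the rightward flux at $x$ counts the
visits with $x^\star>x$, and Eq.~\eqref{eq:turning} follows.

Beyond stationary states, the law is selected by symmetry. Suppose that
the velocity distribution of a single particle at a point depends only on
the values of $\mathbf{v}_S$ and $\mathbf{u}$ there, and is Galilean
covariant. A boost sets $\mathbf{v}_S=0$, and the remaining data are those
of a plane evanescent wave. If the velocities in such a wave are
$\pm\mathbf{u}$ with equal weights, as in Ref.~\citep{KSP}, boosting back
gives Eq.~\eqref{eq:law}. Equation~\eqref{eq:defect} then fixes the
difference of the two switching rates, and Eq.~\eqref{eq:rate} is the
smallest non-negative solution.

\subsection{Objection 2: the average was chosen to fit}

One may ask why the reading should be compared with a regional average,
and why with the arithmetic mean.

The reading cannot in general be a property of the point $x_0$ alone. For
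a normalised bound state, the auxiliary guide may extend from $x_0$ to the
right or to the left. By Eq.~\eqref{eq:clock}, the two readings are
$D\rho/R$ and $D\rho/(1-R)$, which differ unless $x_0$ is the median.

Consider then a general mean, defined by a twice continuously
differentiable function $h$ of the speed with $h'\neq0$. Harmonic,
geometric, and quadratic means are of this type. Let $\bar h(x)$ be the
average of $h(|\dot X|)$ over the particles at $x$. Agreement now requires
$\int_{x_0}^\infty\rho\bar h\,dx=R(x_0)h(v(x_0))$ for all $x_0$. In the
evanescent regime, Eq.~\eqref{eq:clock} gives $v'=(\rho/R)(v-|u|)$, and
differentiating the requirement yields
\begin{equation}
\bar h=h(v)+h'(v)(|u|-v).
\label{eq:hmean}
\end{equation}
Assume that the law is local, so that $\bar h(x)$ depends only on $\psi$
and $V$ near $x$, and that it agrees with the measurement for every
evanescent barrier. Choose $\psi=e^{-\kappa x}[1+\epsilon\chi(x)]$, where
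$\chi\ge0$ is a smooth bump to the right of the points considered. For
small $|\epsilon|$, this solves the Schr\"odinger equation for the barrier
$V=E+\hbar^2\psi''/(2m\psi)>E$. Varying $\epsilon$ leaves $\bar h$ and
$|u|=\hbar\kappa/m$ unchanged, but changes $R$, so that $v$ sweeps an
interval around $\hbar\kappa/m$. Differentiating Eq.~\eqref{eq:hmean} with
respect to $v$ gives $h''(v)(|u|-v)=0$ on this interval. As $\kappa$ is
arbitrary, $h''=0$. Among all such means, the arithmetic mean is thus the
only one for which a local law can agree with the measurement.

\subsection{Objection 3: the speed is an artefact of stationary states}

Several authors hold that the experiment should be described by wave
packets~\citep{Dr25,Beck26}, which Ref.~\citep{KSP} disputes. The present
law gives the same speed in both descriptions.

Let $\Psi=\int g(E)\phi_E(x)e^{-iEt/\hbar}dE$ be a packet of real
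scattering states whose energies lie below the barrier. Write
$u_E=(\hbar/m)\phi_E'/\phi_E$ inside the barrier, and let $E_0$ be the
central energy. In the stationary state $\phi_{E_0}$, the velocity would
be $-\sigma u_{E_0}$. Averaging the squared deviation from it over
$\sigma$ and using Eq.~\eqref{eq:complex}, we find
\begin{equation}
\rho\,\langle(\dot X+\sigma u_{E_0})^2\rangle_x
=\Big|\frac{\hbar}{m}\partial_x\Psi-u_{E_0}\Psi\Big|^2.
\end{equation}
Plancherel's theorem in the time variable then gives, at each $x$,
\begin{multline}
\frac{\int\rho\,\langle(\dot X+\sigma u_{E_0})^2\rangle_x\,dt}
{\int\rho\,dt}\\
=\frac{\int|g|^2\phi_E^2\,(u_E-u_{E_0})^2\,dE}{\int|g|^2\phi_E^2\,dE}.
\end{multline}
Over the whole scattering event, the root-mean-square deviation from the
stationary velocity is exactly the spectral spread of $u_E$ about
$u_{E_0}$. It vanishes as the bandwidth tends to zero.

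\subsection{Objection 4: the dwell and tunnelling times are assumed}

In Ref.~\citep{KSP}, an entry probability is adjusted to match the
density, and the B\"uttiker--Landauer time~\citep{BL82} is obtained by
carrying the step speed over to a finite barrier. Here both times follow
from the dynamics.

Let $V=0$ for $x<0$, with an evanescent barrier of any shape on $x>0$. A
wave of unit amplitude and wavenumber $k$ has the incident flux
$j_{\mathrm{in}}=\hbar k/m$. With $\kappa_0=-\psi'(0)/\psi(0)$, matching
at the edge gives $\rho(0)=4k^2/(k^2+\kappa_0^2)$. The entry flux
$\rho(0)|u(0)|/2$ is therefore $a\,j_{\mathrm{in}}$, where
\begin{equation}
a=\frac{2k\kappa_0}{k^2+\kappa_0^2}.
\end{equation}
For a flat step, this is the value used in Ref.~\citep{KSP}. By
Eq.~\eqref{eq:turning}, a visit lasts on average
\begin{equation}
\tau_{\mathrm{visit}}=2\int_0^\infty\frac{\rho'(x)}{\rho'(0)}\frac{dx}{|u|}
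=\frac{R(0)}{a\,j_{\mathrm{in}}}.
\end{equation}
Hence $a\,\tau_{\mathrm{visit}}$ equals the quantum dwell time
$R(0)/j_{\mathrm{in}}$ for every profile.

Next, let $V>E$ on $[0,L]$ and $V=0$ outside, with a purely outgoing wave
for $x>L$ and transmitted current $j>0$. Inside the barrier,
$\rho''=2|\psi'|^2+4m(V-E)\rho/\hbar^2>0$, and $\rho'(L)=0$. The function
$\Phi=-D\rho'$ therefore decreases strictly to zero at $L$. The velocities
are $(j+\sigma\Phi)/\rho$, and only the change from $\sigma=+1$ to
$\sigma=-1$ occurs. Define $x_c$ by $\Phi(x_c)=j$, with $x_c=0$ if
$\Phi(0)\le j$.

A particle that changes sign before $x_c$ returns to the entrance. Beyond
$x_c$ both velocities are positive, so all particles there are
transmitted, and their mean time in that interval is its population
divided by the flux $j$. The traversal time $\tau$, counted from the last
entry at $x=0$, thus has the mean
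\begin{equation}
\langle\tau\rangle=\int_0^{x_c}\frac{\rho\,dx}{j+\Phi}
+\int_{x_c}^L\frac{\rho\,dx}{j}.
\label{eq:traversal}
\end{equation}

Suppose that $V$ is continuously differentiable on $[0,L]$, and put
$c(x)=\sqrt{2(V-E)/m}$. We show that, as $\hbar\to0$ with $V$, $E$, and
$m$ fixed,
\begin{equation}
\big\langle|\tau-\tau_{\mathrm{BL}}|\big\rangle=\mathcal{O}(\hbar),\qquad
\tau_{\mathrm{BL}}=\int_0^L\frac{dx}{c(x)}.
\label{eq:BL}
\end{equation}
The function $w=-(\hbar/m)\psi'/\psi=|u|-iv_S$ obeys
$(\hbar/m)w'=w^2-c^2$. Since $\mathrm{Re}\,w\ge0$, the ratio
$\eta=(w-c)/(w+c)$ satisfies $|\eta|\le1$. With $\kappa=mc/\hbar$, its
equation is
\begin{equation}
\eta'=2\kappa\eta-\frac{c'}{2c}(1-\eta^2).
\end{equation}
Integrating backwards from $L$ and using $|1-\eta^2|\le2$ gives
\begin{equation}
|\eta(x)|\le e^{-2\kappa_{\min}(L-x)}+\frac{\max|c'/c|}{2\kappa_{\min}}.
\label{eq:eta}
\end{equation}
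Let $x_1=L-\ln8/(2\kappa_{\min})$. For small $\hbar$, we have
$|\eta|\le1/4$ on $[0,x_1]$. From
\begin{equation}
w=c\,\frac{1+\eta}{1-\eta}
=c\,\frac{1-|\eta|^2+2i\,\mathrm{Im}\,\eta}{|1-\eta|^2}
\end{equation}
it follows that $|u|>v_S$, $|u|\ge3c/5$, and $|w-c|\le8c|\eta|/3$ on this
interval. The first inequality gives $x_1<x_c$, so every transmitted
particle crosses $[0,x_1]$ with the velocity $|u|+v_S$. The other two give
\begin{equation}
\Big|\frac{1}{|u|+v_S}-\frac1c\Big|\le\frac{7|\eta|}{c}.
\end{equation}
By Eq.~\eqref{eq:eta}, $\int_0^L|\eta|\,dx=\mathcal{O}(\hbar)$. Since also
$L-x_1=\mathcal{O}(\hbar)$, the time taken to reach $x_1$ is the same for
all transmitted particles and equals
$\tau_{\mathrm{BL}}+\mathcal{O}(\hbar)$.

By the argument leading to Eq.~\eqref{eq:traversal}, the remaining time
has a mean of at most $\int_{x_1}^L\rho\,dx/j$. In the variable
$(L-x)/\hbar$, this layer has a fixed length, and the Schr\"odinger
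equation for $\psi/\psi(L)$ has coefficients and initial data bounded
independently of $\hbar$. Thus $\rho/j=|\psi/\psi(L)|^2\sqrt{m/2E}$ is
bounded there, and the layer contributes $\mathcal{O}(\hbar)$. This proves
Eq.~\eqref{eq:BL}.

The whole distribution of traversal times therefore concentrates at
$\tau_{\mathrm{BL}}$. In the same stationary state, the standard guiding
equation gives the exponentially large time $\int_0^L\rho\,dx/j$. Nelson's
diffusion is known to yield $\tau_{\mathrm{BL}}$ approximately for opaque
rectangular barriers~\citep{HO00}, but along paths that have no speed.

\subsection{Objection 5: the experiment cannot decide between the laws}

This objection is correct. The present law and the standard one give the
same distribution of positions at every time, including the positions of
pointers, and our results do not refute Bohmian mechanics. Nor do they
conflict with the finding of Beck et al.\ that the evanescent population
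transfer arises from the unequal attenuation of two modes~\citep{Beck26}.
Equation~\eqref{eq:exactclock} is derived from precisely that attenuation,
with no assumption about a transverse tunnelling time. That the reading
should be a mean particle speed remains a postulate. We have shown that it
can be met for all evanescent barriers by a single general law, and what
it then implies.

The scope of the agreement should also be kept in mind. Apart from the
flat step, it concerns total reflection in the geometry of
Sec.~\ref{sec:clock}. We make no claim for the finite coupling windows of
Ref.~\citep{Kl26}. The statements about reversals and traversal times are
one-dimensional, since a resolved transverse coordinate would contribute
to Eq.~\eqref{eq:rate}. Finally, in an exactly stationary standing wave
our particles remain between neighbouring nodes. In front of the step they
thus differ from those of Ref.~\citep{KSP}, which cross the nodes with
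diverging speed.

\section{Summary}

Equations~\eqref{eq:law} and \eqref{eq:rate} define a bidirectional law of
motion for time-dependent, many-particle wave functions. Its trajectories
have finite speeds, exist for all times, and preserve the Born
distribution. The evanescent rules of the model of Klaers, Sharoglazova,
and Puplauskis follow as a special case.

For a barrier of arbitrary shape, the weak-coupling waveguide speed is
$\hbar/2m$ times the density at the entrance, divided by the population
behind it. In the evanescent regime this is exactly the mean speed of the
particles in the coupled region, and finite coupling contributes only the
factor $1-2P_a$. Any trajectory model with the same property has the local
mean speed $|u|$, and the present paths are those with the least kinetic
energy and the fewest reversals. The same law retains the evanescent speed
for narrow-band wave packets, reproduces the dwell time, and gives the
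B\"uttiker--Landauer time as the semiclassical duration of tunnelling.

\end{document}
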